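# Monotone finite volume schemes of bounded range and optimal order for every diffusion tensor on any grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every bounded, measurable, symmetric and uniformly elliptic diffusion tensor, and every grid of size $h$, we construct a linear finite volume scheme that is conservative, symmetric and coercive, and that satisfies the maximum principle. It couples only cells at distance $O(h)$. The solution and locally reconstructed gradients and fluxes converge at order $h$, uniformly in the tensor and the grid. The gradient and flux estimates need only a source in $H^\sigma$ for some $\sigma>0$. In particular, the logarithmic growth of the stencil in numerical homogenization is unnecessary for such sources. For sources in $L^2$, the same gradient estimate holds with range $h(\log\log(1/h))^{1/d}$.

## 1. The result

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Let $\Lambda$ be a measurable symmetric matrix field with $I\le\Lambda\le\kappa I$. Put
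$$\mathcal L=-\operatorname{div}(\Lambda\nabla\,\cdot\,),\qquad a(v,w)=\int_\Omega\Lambda\nabla v\cdot\nabla w .$$
For $f\in L^2(\Omega)$, let $u\in H^1_0(\Omega)$ solve $\mathcal Lu=f$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm.

A *grid of size $h$* is a finite partition $\mathcal M$ of $\Omega$ into measurable cells of positive measure and diameter at most $h$. Nothing else is assumed about the cells. We identify $V\in\mathbb R^{\mathcal M}$ with a piecewise constant function, extended by zero outside $\Omega$. Its discrete $H^1_0$ norm is given by
$$[V]_h^2=h^{-d-2}\iint_{|x-y|<h}|V(x)-V(y)|^2\,dx\,dy .$$

Add a symbol $\partial$ for the boundary. Put $\overline{\mathcal M}=\mathcal M\cup\{\partial\}$ and $V_\partial=0$. We consider schemes
$$\sum_{L\in\overline{\mathcal M}\setminus\{K\}}\tau_{KL}(U_K-U_L)=\int_Kf\qquad(K\in\mathcal M).\tag{1.1}$$

**Theorem 1.** Let $\sigma\in[0,1]$. There are $h_0,C>0$, depending only on $\Omega,\kappa,\sigma$, such that the following holds with
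$$R=C\quad\text{if }\sigma>0,\qquad R=C(\log\log(1/h))^{1/d}\quad\text{if }\sigma=0 .$$
For every $\Lambda$ and every grid of size $h\le h_0$, there are numbers $\tau_{KL}$ and a reconstruction $SV=\sum_KV_K\psi_K$ with $\psi_K\in H^1_0(\Omega)$, all independent of $f$, with these properties.

**(a) Sign and locality.** We have $\tau_{KL}=\tau_{LK}\ge0$, and $\tau_{KL}=0$ if $\operatorname{dist}(K,L)>Rh$. Each $\psi_K$ is supported within distance $Rh$ of $K$.

**(b) Coercivity.** For all $V$,
$$C^{-1}[V]_h^2\le\sum_{\{K,L\}\subset\overline{\mathcal M}}\tau_{KL}(V_K-V_L)^2\le C[V]_h^2 .$$

**(c) Accuracy.** The solution of (1.1) satisfies
$$\|u-U\|\le Ch\|f\|,\qquad\|\nabla(u-SU)\|\le C\min\big\{h\|f\|_{H^\sigma(\Omega)},\ h^{1/(1+\sigma)}\|f\|\big\}.$$

**(d) Higher order in $L^2$.** If $\tilde U$ solves (1.1) with right-hand side $\int f\psi_K$, then
$$\|u-S\tilde U\|\le Ch^{2/(1+\sigma)}\|f\|.$$

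**(e) Fluxes.** If $\sigma>0$, there are fields $q_K\in H(\operatorname{div},\Omega)$, supported within distance $Rh$ of $K$, such that $q(V)=\sum_KV_Kq_K$ satisfies
$$\operatorname{div}q(V)=\frac1{|K|}\sum_L\tau_{KL}(V_K-V_L)\ \text{ in }K,\qquad\|q(U)+\Lambda\nabla u\|\le Ch\|f\|_{H^\sigma(\Omega)}.$$

By (a) and (b), the matrix of (1.1) is a symmetric M-matrix. So $f\ge0$ implies $U\ge0$, and in a cell without source $U_K$ is a convex combination of nearby values. On quasi-uniform grids each row has $O(R^d)$ nonzero entries, which is $O(1)$ when $\sigma>0$. On such grids, the order $h$ is the best possible for a piecewise constant approximation. By Weyl's law, the orders $h$ for the gradient and $h^2$ in (d) are also the best possible when $\sigma=0$.

### Previous results

*Finite volumes.* The two-point flux scheme is linear, coercive and monotone, but it needs an orthogonality condition linking the grid and the tensor. Droniou and Eymard [7] removed this condition. They proved convergence for measurable tensors and an error estimate for smooth data. Their scheme and its relatives are not monotone in general, and combining coercivity with the maximum principle is the central difficulty discussed in the survey [6].

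Consistent linear nine-point schemes cannot be monotone for all quadrilateral grids and tensors [12, 18]. Nonlinear schemes restore the maximum principle, and their convergence is proved under additional assumptions [3, 8]. On lattices, linear monotone schemes with wider stencils converge for measurable tensors [15, 19], but these results give no rate that is uniform in the tensor.

*Numerical homogenization.* Even without monotonicity, the known methods with error $O(h)$ uniformly over measurable tensors have stencils that grow as $h\to0$.

- The localized orthogonal decomposition [17] uses $R\simeq\log(1/h)$.
- The strongest local estimates I know are those of Hauck, Ma and Peterseim [10], which improve on [1]. They prove $n$-widths $\exp(-cn^{1/(d-1)})$, crediting Jin with an earlier proof, and a localization error $\exp(-cR^{d/(d-1)})$. These correspond to $\log^{d-1}(1/h)$ functions per cell, or to patches of $\log^{d-1}(1/h)$ cells.
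- In dimension two, harmonic coordinates give an edge-conductance model with error $O(h)$. This needs a nondegeneracy condition on those coordinates, which enters the constant [5].
- Ye [20] proved an order-one lower bound for constructions in which the local dimension, the supports, and the region where the coefficient is read are all bounded.

*What is new.* To my knowledge, Theorem 1 gives the first monotone scheme with an optimal rate that is uniform over measurable tensors. It also gives the first stencil of bounded size with such a rate, monotone or not. By Céa's lemma, the $\psi_K$ span a conforming space with one function per cell and energy error $O(h)\|f\|_{H^\sigma}$, and for $\sigma>0$ they have bounded overlap on quasi-uniform grids. So only the third of Ye's restrictions has to be dropped. For $L^2$ sources, the number of coupled cells falls from a power of $\log(1/h)$ to $\log\log(1/h)$.

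*Limitations.* The constants are large, and I make no claim of practical efficiency. The $\tau_{KL}$ are obtained by solving problems for $\mathcal L$, and they depend nonlocally on $\Lambda$. The range is measured with the global size $h$, so small cells of a graded grid may have many connections. I do not know whether the factor $\log\log(1/h)$ is necessary when $\sigma=0$.

### Plan and sources of ideas

Section 3 shows that, at the scale of the grid, solutions lie close to spaces of bounded dimension. It uses a form of the determinant argument for harmonic functions of polynomial growth [4, 14], which is also used in [10].

Section 4 constructs a positive network of infinite range. It is a variant of the Lyons–Sullivan discretization of diffusions [16], in its symmetric form [2]. The localization in Lemma 5 follows [13].

Cutting this network off at a fixed range would destroy its consistency. Sections 5–8 avoid this in three steps. We store the local finite-dimensional information in a small perturbation of the cell values. We use it to build a consistent form of finite range. We then remove the negative conductances of that form by corrections that preserve consistency.

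## 2. Notation

Until Section 10 we assume that the grid is *regular*: each cell $K$ contains a ball $B(x_K,4\theta h)$, with $\theta>0$ fixed. Section 10 reduces the general case to this one.

We rescale so that $h=1$. The rescaled domain is still called $\Omega$, and its diameter is $\Delta\simeq1/h$. We write $[V]$ for $[V]_1$, $\|\cdot\|_1$ for the $H^1$ norm, $\|\cdot\|_{-1}$ for the dual norm on $H^{-1}(\Omega)$, and $\|\cdot\|_B$ for the $L^2(B)$ norm. Functions in $H^1_0=H^1_0(\Omega)$ are extended by zero.

**Geometry.** Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Lipschitz domains have the following standard properties, with a constant $M\ge1$ that is invariant under dilation.

- **(G1)** Any $x,y\in\Omega$ are joined by a curve of length at most $M|x-y|$, on which $M\delta$ is at least the arclength to the nearer endpoint.
- **(G2)** $|B(x,r)\setminus\Omega|\ge r^d/M$ for $x\notin\Omega$ and $r>0$.
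- **(G3)** For $x\in\Omega$ and $r\le\Delta$, the set $\Omega\cap B(x,r)$ contains a ball of radius $r/M$.

Constants $c,C$ depend only on $d,M,\kappa,\theta$, unless stated otherwise.

Let $\mathsf d$ be the geodesic distance in $\Omega$, so that $|x-y|\le\mathsf d(x,y)\le M|x-y|$. Put
$$\mathsf d_{KL}=\mathsf d(x_K,x_L),\qquad\mathsf d_{K\partial}=\delta(x_K),\qquad\Omega(K,r)=\{x\in\Omega:\mathsf d(x,x_K)<r\}.$$
A ball of radius $r\ge1$ contains at most $Cr^d$ points $x_K$. An operator has *range $r$* if it enlarges supports by at most $r$ in the distance $\mathsf d$. Here a vector is supported on the points $x_K$ where it is nonzero. Ranges add under composition.

**Conductances.** Let $|V|$ and $V\cdot W$ be the Euclidean norm and product on $\mathbb R^{\mathcal M}$. Let $(e_K)$ be its standard basis, $\mathbf 1=\sum_Ke_K$, and $e_\partial=-\mathbf 1$. An *edge* is a pair $\{K,L\}$ of distinct elements of $\overline{\mathcal M}$, and its *length* is $\mathsf d_{KL}$. Every symmetric bilinear form $F$ satisfies
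$$F(V,V)=\sum_{\text{edges}}\tau_{KL}(V_K-V_L)^2,\qquad\tau_{KL}=-F(e_K,e_L).$$
We call these $\tau_{KL}$ the *conductances* of $F$.

The vectors $\xi$ and $\zeta$ below act as linear forms. For them we put $\xi_\partial=\xi\cdot e_\partial$, so that their entries sum to zero over $\overline{\mathcal M}$.

**Sampling.** Let $m_K(v)$ be the mean of $v$ over $b_K=B(x_K,\theta)$, and let $mv=(m_K(v))_K$. Then $m^*e_K=\mathbb 1_{b_K}/|b_K|$. For $v\in\mathcal V=H^1_0\oplus\mathbb R$, let $m_\partial(v)$ be its constant boundary value.

**Three elementary inequalities.** Poincaré's inequality on the balls $B(x_K,1)$ gives, for $v\in H^1_0$,
$$\|v-mv\|\le C\|\nabla v\|,\qquad\text{and clearly}\quad\|V\|\simeq|V|.\tag{2.1}$$

For $r\ge1$, the triangle inequality for translations gives $\iint_{|x-y|<r}|V(x)-V(y)|^2\le Cr^{d+2}[V]^2$. Using (G2) for the boundary edges, we get, for $r\ge3M$,
$$c[V]^2\le\sum_{\mathsf d_{KL}\le r}(V_K-V_L)^2\le Cr^{d+2}[V]^2.\tag{2.2}$$

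Finally, let $r\ge1$, and let $p$ be a seminorm on $H^1_0$ with $p(v)\le\|v\|_{H^1(B(x,3r/2))}$. If $\overline B(x,3r/2)\subset\Omega$, assume also that $p$ vanishes on functions that are constant on this ball. Then
$$p(v)\le Cr\|\nabla v\|_{B(x,2r)}.\tag{2.3}$$
If the closed ball lies in $\Omega$, subtract the mean of $v$. Otherwise, by (G2), $v$ vanishes on a fixed fraction of $B(x,2r)$. In both cases Poincaré's inequality applies.

## 3. Local spaces of bounded dimension

**Lemma 2.** For every $p>0$ there is $N=N(d,\kappa,p)$ with the following property. For all $x$ and all $r'\ge4r>0$, there is a space $X\subset H^1_0$ of dimension at most $N$ such that
$$\inf_{w\in X}\|\nabla(v-w)\|_{B(x,r)}\le C_p\,r^{-1}(r/r')^p\,\|v\|_{B(x,r')}$$
whenever $v\in H^1_0$ and $\mathcal Lv=0$ in $\Omega\cap B(x,r')$.

*Proof.* Let $\mathcal H(t)$ be the closure in $L^2(B(x,t))$ of the functions $v\in H^1_0$ with $\mathcal Lv=0$ in $\Omega\cap B(x,t)$. Let $\chi_t$ be a standard cutoff, equal to $1$ on $B(x,t)$ and supported in $B(x,2t)$. By Caccioppoli's inequality, every $v\in\mathcal H(2t)$ satisfies $\chi_tv\in H^1_0$ and
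$$\|\nabla(\chi_tv)\|\le Ct^{-1}\|v\|_{B(x,2t)}.\tag{3.1}$$
The embedding of $H^1_0(B(x,2t))$ in $L^2$ has $n$-th singular value at most $Ctn^{-1/d}$. Hence the restriction $\mathcal H(2t)\to\mathcal H(t)$ has singular values $\mathsf s_n\le C_1n^{-1/d}$, with $C_1=C_1(d,\kappa)$.

Horn's inequality [11] states that, for compact operators between Hilbert spaces,
$$\prod_{n\le N}\mathsf s_n(AB)\le\prod_{n\le N}\mathsf s_n(A)\,\mathsf s_n(B).$$
Let $j\ge1$ be the largest integer with $2^{j+1}r\le r'$. The restriction $\mathcal H(2^{j+1}r)\to\mathcal H(2r)$ is a product of $j$ of the maps above. Its $N$-th singular value is therefore at most
$$\big(C_1^N(N!)^{-1/d}\big)^{j/N}\le\big(C_1(e/N)^{1/d}\big)^j.$$
Choose $N$ with $C_1(e/N)^{1/d}\le2^{-p}$. This choice does not depend on $j$. Let $X$ be $\chi_r$ times the span of the first $N$ singular vectors in $\mathcal H(2r)$, and apply (3.1). ∎

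Let $s$ be a large parameter with $s\le\Delta$. Choose a maximal set $\mathcal Z\subset\mathcal M$ of cells at mutual distances $\mathsf d_{ZZ'}\ge s/40$. We call them *centres*. Every point of $\Omega$ is within geodesic distance $s/20$ of some $x_Z$, and the balls $B_Z=B(x_Z,2s)$ have bounded overlap. Given spaces $X_Z\subset H^1_0$, put
$$\mathcal A(v)^2=\sum_{Z\in\mathcal Z}\inf_{w\in X_Z}\|\nabla(v-w)\|_{B_Z}^2 .$$
Also put
$$\ell=\Delta^{\sigma/(1+\sigma)},\qquad(\operatorname{osc}_\ell f)^2=\sum_\square\inf_{c\in\mathbb R}\|f-c\|^2_{\Omega\cap3\square},$$
where $\square$ runs over a tiling by cubes of side $\ell$.

**Lemma 3.** The spaces $X_Z$ can be chosen, independently of $f$, as follows.

1. If $\sigma>0$ and $\ell\ge8s$, then $\dim X_Z\le N(d,\kappa,\sigma)$ and $\mathcal A(u)\le C_{s,\sigma}(\|f\|+\ell\operatorname{osc}_\ell f)$.
2. If $\sigma=0$, then $\dim X_Z\le C\log\log\Delta$ and $\mathcal A(u)\le Cs\|f\|$.

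*Proof.* (1) Let $u_\square,w_\square\in H^1_0(\Omega\cap3\square)$ solve the equation in $\Omega\cap3\square$ with sources $f$ and $1$ respectively. For every constant $c$,
$$\|\nabla(u_\square-cw_\square)\|\le C\ell\|f-c\|_{\Omega\cap3\square}.$$
If $x_Z\in\square$, then $u-u_\square$ is $\mathcal L$-harmonic in $\Omega\cap B(x_Z,\ell)$, and $\|u-u_\square\|\le C\Delta^2\|f\|$. Let $X_Z$ be spanned by $w_\square$ and the space of Lemma 2 with $r=2s$ and $r'=\ell$. There are at most $C\Delta^d$ centres, and the $B_Z$ have bounded overlap. Hence
$$\mathcal A(u)\le C\ell\operatorname{osc}_\ell f+C_p(s/\ell)^p\Delta^{2+d/2}\|f\|.$$
Take $p=(2+d/2)(1+\sigma)/\sigma$.

(2) Put $t_i=2^{2^i}$ and $B^i=B(x_Z,2st_i)$ for $i\ge1$. Let $u_i\in H^1_0(\Omega\cap B^i)$ solve the equation there with source $f$. Then $u_i=u$ once $i\ge C\log\log\Delta$, and $\|\nabla u_1\|\le Cs\|f\|_{\Omega\cap B^1}$.

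The difference $u_{i+1}-u_i$ is $\mathcal L$-harmonic in $\Omega\cap B^i$, and its $L^2$ norm is at most $Cs^2t_i^4\|f\|_{\Omega\cap B^{i+1}}$. Let $X_Z$ be the sum, over $i\le C\log\log\Delta$, of the spaces of Lemma 2 with $r=2s$, $r'=2st_i$ and $p=d+5$. As $Z$ varies, the balls $B^{i+1}$ overlap at most $Ct_i^{2d}$ times. Therefore
$$\mathcal A(u)\le Cs\|f\|\Big(1+\sum_it_i^{4+d-p}\Big)\le Cs\|f\|.\qquad∎$$

## 4. A positive network of infinite range

We use the weak Harnack inequality [9, Theorems 8.18 and 8.26] in two forms. Let $B$ be a ball of radius at most $r$, and let $w\ge0$ satisfy $(\mathcal L+r^{-2})w\ge0$ in $\Omega\cap4B$.

- If $4B\subset\Omega$, the mean of $w$ over $2B$ is at most $C\inf_Bw$.
- If $w\in1+H^1_0$, the same inequality holds for $\min(w,1)$ extended by $1$ outside $\Omega$, whether or not $4B\subset\Omega$.

**Lemma 4.** For every $\beta>0$ there are $r_\beta,C_\beta\ge1$ with the following property. Let $K\in\mathcal M$ and $L\in\overline{\mathcal M}$. If $0\le w\in\mathcal V$ and $(\mathcal L+r_\beta^{-2})w\ge0$ in $\Omega(K,\mathsf d_{KL}+r_\beta)$, then
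$$m_L(w)\le C_\beta e^{\beta\mathsf d_{KL}}m_K(w).$$

*Proof.* Let $t\ge4M$, and let $r_\beta$ be a sufficiently large fixed multiple of $t$.

Suppose first that $L$ is a cell. Following an almost geodesic path, we go from $K$ to $L$ in at most $\mathsf d_{KL}/t+2$ steps, each between cells $K',K''$ with $\mathsf d_{K'K''}\le2t$. By (G1), $b_{K'}$ and $b_{K''}$ are joined by a chain of at most $C\log t$ balls. Consecutive balls intersect and have comparable radii, and their quadruples lie in $\Omega(K',Ct)$. The weak Harnack inequality gives $m_{K''}(w)\le t^Cm_{K'}(w)$. Choose $t$ with $C\log t\le\beta t$ and multiply these inequalities.

If $L=\partial$, we may assume $m_\partial(w)=1$. Let $y$ be a boundary point nearest to $x_K$. The boundary inequality and (G2) give $w\ge c$ on $\Omega\cap B(y,1)$. A cell $L'$ whose closure contains $y$ therefore has $m_{L'}(w)\ge c$. Since $\mathsf d_{KL'}\le\mathsf d_{K\partial}+M$, the first case applies after enlarging $r_\beta$. ∎

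For $0<\lambda\le1$, put
$$\mathcal L_\lambda=\mathcal L+\lambda m^*m,\qquad G_\lambda=\mathcal L_\lambda^{-1}:H^{-1}\to H^1_0.$$
By (2.1), $c\lambda\|v\|_1^2\le\langle\mathcal L_\lambda v,v\rangle\le C\|v\|_1^2$.

**Lemma 5.** There are $C_\lambda,\gamma_\lambda>0$ and, for every $r\ge0$, an operator $G_\lambda^r:H^{-1}\to H^1_0$ of range $r$ such that
$$\|G_\lambda-G^r_\lambda\|\le C_\lambda e^{-\gamma_\lambda r}.$$

*Proof.* Let $(\chi_j)_{j\in\mathbb Z^d}$ be a partition of unity by translates of a smooth function, subordinate to the balls $B(j,\sqrt d)$. Let $\mathcal P_jg$ be the Riesz representative of $g$ in $H^1_0(\Omega\cap B(j,\sqrt d))$, and let $\mathcal P=\sum_j\mathcal P_j$. Then
$$\langle g,\mathcal Pg\rangle=\sum_j\|\mathcal P_jg\|_1^2\simeq\|g\|_{-1}^2.\tag{4.1}$$
The upper bound follows from bounded overlap, and the lower bound from writing $v=\sum_j\chi_jv$.

Thus $\mathcal P\mathcal L_\lambda$ is self-adjoint for the product $\langle\mathcal L_\lambda\cdot,\cdot\rangle$, with spectrum in $[c\lambda,C]$. After multiplying $\mathcal P$ by a constant, $I-\mathcal P\mathcal L_\lambda$ has norm at most $1-c\lambda$ for this product. The operator $\sum_{i<n}(I-\mathcal P\mathcal L_\lambda)^i\mathcal P$ has range $Cn$, and it differs from $G_\lambda$ by $(I-\mathcal P\mathcal L_\lambda)^nG_\lambda$. ∎

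Define
$$\Phi=\lambda G_\lambda m^*,\qquad\phi_K^\lambda=\Phi e_K,\qquad\phi^\lambda_\partial=1-\Phi\mathbf 1,$$
$$E^\lambda(V,W)=a(\Phi V,\Phi W)+\lambda(V-m\Phi V)\cdot(W-m\Phi W).$$
The equation for $\Phi V$ reads $a(\Phi V,w)=\lambda(V-m\Phi V)\cdot mw$. It gives $E^\lambda(V,W)=\lambda(V-m\Phi V)\cdot W$. So the conductances of $E^\lambda$ are
$$\tau^\lambda_{KL}=\lambda\,m_K(\phi_L^\lambda)\qquad(K\in\mathcal M,\ L\in\overline{\mathcal M}\setminus\{K\}).$$

**Lemma 6.** There is $\lambda_0\in(0,1]$ such that $\phi^\lambda_L\ge0$ for all $L\in\overline{\mathcal M}$ and all $\lambda\le\lambda_0$. For every $\beta>0$, there are $\lambda\le\lambda_0$ and $c,C>0$, depending also on $\beta$, such that on every edge
$$ce^{-\beta\mathsf d_{KL}}\le\tau^\lambda_{KL}\le Ce^{-c\,\mathsf d_{KL}}.\tag{4.2}$$

*Proof.* By the weak Harnack inequality there is $C_0\ge1$ such that $m^*mw\le C_0w$ a.e. for every nonnegative supersolution $w$ of $\mathcal L+1$ in $\Omega$. We also require $C_0\ge\|m^*m\|_{L^2\to L^2}$. Put $\lambda_0=1/C_0$, $t=C_0\lambda\le1$ and $\mathcal W=t-\lambda m^*m$. Then $0\le\mathcal W\le t$ as a symmetric operator on $L^2$. Moreover, $\mathcal Ww\ge0$ pointwise for every nonnegative supersolution $w$ of $\mathcal L+t$.

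For a cell $L$, let $w_0=\lambda(\mathcal L+t)^{-1}m^*e_L$. For $L=\partial$, let $w_0\in1+H^1_0$ solve $(\mathcal L+t)w_0=0$. Since $\mathcal L_\lambda\phi_L^\lambda=\lambda m^*e_L$ for a cell and $\mathcal L_\lambda\phi^\lambda_\partial=0$, in both cases
$$\phi_L^\lambda=\sum_{n\ge0}\big((\mathcal L+t)^{-1}\mathcal W\big)^nw_0 .$$
The series converges in $L^2$, because $\|(\mathcal L+t)^{-1}\|<1/t$ on a bounded domain. By induction and the maximum principle, every term is a nonnegative supersolution of $\mathcal L+t$. Hence so is $\phi^\lambda_L$.

We have $m_\partial(\phi_\partial^\lambda)=1$. For a cell $L$, testing with a bump function in $b_L$ gives
$$m_L(\phi^\lambda_L)=\lambda\sup_{v\ne0}\frac{m_L(v)^2}{\langle\mathcal L_\lambda v,v\rangle}\ge c\lambda .$$
Choose $\lambda$ so that $t\le r_\beta^{-2}$. Lemma 4 then gives the lower bound in (4.2).

By Lemma 5, the $H^1$ norm of $\phi^\lambda_K$ outside $\Omega(K,r)$ is at most $Ce^{-cr}$. This gives the upper bound between cells. For a boundary edge, let $0\le\chi\le1$ be a cutoff supported in $B(x_K,\delta(x_K))$ and equal to $1$ on the ball of half that radius. Testing the equation of $\phi_K^\lambda$ with $\chi$ gives
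$$\tau^\lambda_{K\partial}=\lambda-\lambda\,m\phi_K^\lambda\cdot\mathbf 1\le\lambda-\lambda\,m\phi_K^\lambda\cdot m\chi=a(\phi^\lambda_K,\chi)\le Ce^{-c\delta(x_K)}.\qquad∎$$

**Choice of parameters.** Put
$$\gamma=\gamma_{\lambda_0}/20,\qquad\varepsilon=e^{-\gamma s}.$$
From now on, $\lambda$ is the value given by Lemma 6 for $\beta=\gamma/4$. Neither $\gamma$ nor $\lambda$ depends on $s$. By (4.2),
$$\tau^\lambda_{KL}\ge c\,\varepsilon^{1/2}\qquad\text{if }\mathsf d_{KL}\le2s.\tag{4.3}$$

We write $A\preceq B$ if $A\le e^{o(s)}B$ as $s\to\infty$, where the factor $e^{o(s)}$ depends only on $s,d,M,\kappa,\theta$. This notation absorbs powers of $s$. The constants $c,C$ do not depend on $s$. In Sections 5–8 we assume $s\ge s_0$, and we increase $s_0=s_0(d,M,\kappa,\theta)$ finitely many times.

## 5. Mean value formulas of finite range

**Lemma 7.** There is $\omega=\omega(s)\in(0,1)$ with $\omega^{-1}\preceq1$ such that the following holds. For each centre $Z$ there are $\xi^Z\in\mathbb R^{\mathcal M}$ and $g^Z\in H^1_0$, with $g^Z$ supported in $B_Z$ and $\|g^Z\|\preceq1$, satisfying:

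1. $\xi^Z_Z\le1$, and for $L\in\overline{\mathcal M}\setminus\{Z\}$,
$$\xi^Z_L\le0,\qquad\xi^Z_L\le-2\omega\ \text{ if }\mathsf d_{ZL}\le s,\qquad\xi^Z_L=0\ \text{ if }\mathsf d_{ZL}>3s/2.$$
2. The functional $\rho^Z(v)=\xi^Z\cdot mv-a(v,g^Z)$ on $H^1_0$ satisfies $|\rho^Z(v)|\preceq\varepsilon^2\|\nabla v\|_{B_Z}$.

*Proof.* Let $D=\Omega(Z,1.1s)$ and $\mathcal N=\{L\in\overline{\mathcal M}\setminus\{Z\}:\mathsf d_{ZL}\le s\}$. Lemma 4 applies within $D$ for every $\beta$ with $r_\beta\le s/10$, and $\#\mathcal N\le Cs^d$. So we can choose $\omega$, with $\omega^{-1}\preceq1$, such that
$$\mu=m_Z-2\omega\sum_{L\in\mathcal N}m_L$$
is nonnegative on all nonnegative $w\in\mathcal V$ that are $\mathcal L$-harmonic in $D$.

For $v\in\mathcal V$, let $Hv\in v+H^1_0(D)$ be $\mathcal L$-harmonic in $D$, and put $\rho_0(v)=\mu(Hv)$. By the maximum principle, $\rho_0(v)\ge0$ when $v\ge0$. Also $\rho_0(1)=1-2\omega\#\mathcal N$.

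Let $g_0\in H^1_0(D)$ solve $a(g_0,\cdot)=\mu$ on $H^1_0(D)$. As functionals on $H^1_0(\Omega)$, we have $\rho_0=\mu-\mathcal Lg_0$. Thus $\rho_0$ is supported in $\overline D$, and Poincaré's inequality gives $\|g_0\|_1+\|\rho_0\|_{-1}\preceq1$.

Put $g_1=G_{\lambda_0}^{s/10}\rho_0$. It is supported within geodesic distance $1.2s$ of $x_Z$, and
$$\|g_1-G_{\lambda_0}\rho_0\|_1\preceq\varepsilon^2.\tag{5.1}$$
For cells with $\mathsf d_{ZL}\le1.3s$, put
$$\alpha_L=\lambda_0m_L(G_{\lambda_0}\rho_0)=\rho_0(\phi^{\lambda_0}_L),$$
and put $\alpha_L=0$ for the other cells. The functions $\phi_L^{\lambda_0}$, $L\in\overline{\mathcal M}$, are nonnegative and sum to $1$. Hence $\alpha_L\ge0$ and $\sum_L\alpha_L\le\rho_0(1)$. Define
$$\xi=e_Z-2\omega\sum_{L\in\mathcal N\cap\mathcal M}e_L-\alpha,\qquad g^Z=g_0+g_1.$$
Then $\xi_\partial\le0$, and $\xi_\partial\le-2\omega$ if $\partial\in\mathcal N$. So (1) holds, except possibly for the vanishing of $\xi_\partial$ when $\delta(x_Z)>3s/2$.

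The functional $\rho=m^*\xi-\mathcal Lg^Z$ is supported in $B(x_Z,1.4s)$, and
$$\rho=(\rho_0-\mathcal L_{\lambda_0}g_1)+m^*(\lambda_0mg_1-\alpha).$$
Since $m_L(g_1)=0$ for $\mathsf d_{ZL}>1.3s$, (5.1) gives $\|\rho\|_{-1}\preceq\varepsilon^2$. Therefore $|\rho(v)|\preceq\varepsilon^2\|v\|_{H^1(B(x_Z,3s/2))}$.

If $\delta(x_Z)\le3s/2$, put $\xi^Z=\xi$. Otherwise, take $v=1$ on $B(x_Z,3s/2)$. Then $\rho(v)=-\xi_\partial$, so $|\xi_\partial|\preceq\varepsilon^2$. Put $\xi^Z=\xi+\xi_\partial e_Z$. Now $\xi^Z_\partial=0$, and $\rho^Z$ vanishes on functions that are constant on that ball. In both cases (1) holds, and (2) follows from (2.3). ∎

## 6. Storing the local information in the cell values

Assign each cell to a nearest centre. The cells assigned to $Z$ form its *block*. The block contains all cells with $\mathsf d_{ZK}<s/80$, so by (G3) it has at least $cs^d$ cells. It contains only cells with $\mathsf d_{ZK}\le s/40$. At most $C$ of the vectors $\xi^{Z'}$ are nonzero on it.

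We assume that
$$\dim X_Z\le c_0s^d\quad\text{for all }Z,\tag{6.1}$$
where $c_0>0$ is a small constant. Section 9 chooses $s$ so that this holds.

Choose $v_{Zj}\in X_Z$ whose gradients form an orthonormal basis of $\{\nabla w|_{B_Z}:w\in X_Z\}$. Put
$$c_{Zj}(v)=\int_{B_Z}\nabla v\cdot\nabla v_{Zj},\qquad\pi_Zv=\sum_jc_{Zj}(v)v_{Zj}.$$
Then $\mathcal A(v)^2=\sum_Z\|\nabla(v-\pi_Zv)\|_{B_Z}^2$.

By (6.1) and a dimension count, there are orthonormal vectors $\vartheta_{Zj}$, one for each $v_{Zj}$, that are supported in the block of $Z$ and satisfy
$$\vartheta_{Zj}\perp\mathbf 1,\qquad\vartheta_{Zj}\perp mv_{Zi}\ \text{ for all }i,\qquad\vartheta_{Zj}\perp\xi^{Z'}\ \text{ for all }Z'.\tag{6.2}$$
Let $\Theta$ be the orthogonal projection onto the span of all the $\vartheta_{Zj}$. We define a modified sampling operator $T$ and local recovery operators $D_Z$ by
$$Tv=mv+\varepsilon\sum_{Z,j}c_{Zj}(v)\vartheta_{Zj},\qquad D_ZV=\varepsilon^{-1}\sum_j(\vartheta_{Zj}\cdot V)v_{Zj}.$$
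The operator $T$ has range $Cs$, and
$$|Tv-mv|\le C\varepsilon\|\nabla v\|,\qquad\|Tv-v\|\le C\|\nabla v\|.\tag{6.3}$$

By (6.2), $\vartheta_{Zj}\cdot mv=\vartheta_{Zj}\cdot m(v-\pi_Zv-b)$ for every constant $b$. Poincaré's inequality on $B_Z$ therefore gives $|\Theta mv|\preceq\mathcal A(v)$. Since $D_ZTv=\pi_Zv+D_Zmv$, it follows that
$$\Big(\sum_Z\|\nabla(v-D_ZTv)\|_{B_Z}^2\Big)^{1/2}\preceq\varepsilon^{-1}\mathcal A(v).\tag{6.4}$$

Let $JV=\min(1,\delta)\,(\varphi*V)$ on $\Omega$, where $\varphi$ is a mollifier supported in the unit ball. The operator $J:\mathbb R^{\mathcal M}\to H^1_0$ has bounded norm and range, and $J\mathbf 1=1$ where $\delta\ge1$.

**Lemma 8.** There is an operator $S_0:\mathbb R^{\mathcal M}\to H^1_0$ of range $Cs$ with
$$\|S_0\|\preceq\varepsilon^{-1},\qquad S_0\mathbf 1=J\mathbf 1,\qquad\|S_0Tv-v\|_1\preceq\varepsilon^{-1}\mathcal A(v).$$

*Proof.* Let $(\eta_Z)$ be a uniformly Lipschitz partition of unity on $\Omega$, subordinate to the balls $B(x_Z,s)$. Put $P_Zv=\eta_Z(v-Jmv)$. By (2.3), $\|P_Zv\|_1\preceq\|\nabla v\|_{B_Z}$. Define
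$$S_0V=J(I-\Theta)V+\sum_ZP_ZD_ZV.$$
The first two properties follow from bounded overlap and (6.2). Since $(I-\Theta)T=(I-\Theta)m$ and $\sum_ZP_Zv=v-Jmv$,
$$S_0Tv-v=-J\Theta mv+\sum_ZP_Z(D_ZTv-v).$$
The third property now follows from (6.4). ∎

Next we absorb the remainder of Lemma 7 into the weights. Define $\zeta^Z\in\mathbb R^{\mathcal M}$ and $\Xi$ by
$$\zeta^Z\cdot V=\xi^Z\cdot V-\rho^Z(D_ZV),\qquad\Xi V=(\zeta^Z\cdot V)_{Z\in\mathcal Z}.$$

**Lemma 9.** All entries of $\zeta^Z$, including $\zeta^Z_\partial$, have modulus at most $2$. For $L\in\overline{\mathcal M}\setminus\{Z\}$,
$$\zeta^Z_L\le0,\qquad\zeta_L^Z\le-\omega\ \text{ if }\mathsf d_{ZL}\le s,\qquad\zeta^Z_L=0\ \text{ if }\mathsf d_{ZL}>3s/2.\tag{6.5}$$
Moreover,
$$|\Xi V|\preceq[V],\qquad|\Xi Tu|\preceq\|f\|+\mathcal A(u).\tag{6.6}$$

*Proof.* The vector $\zeta^Z-\xi^Z$ is supported in the block of $Z$ and is orthogonal to $\mathbf 1$. Its norm is $\preceq\varepsilon$, hence at most $\omega$ for large $s$. With Lemma 7, this gives (6.5) and $\zeta^Z_Z\le2$. The entries sum to zero, so they all have modulus at most $2$.

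The first bound in (6.6) follows from (2.2) and the identity $\zeta^Z\cdot V=\sum_{L\in\overline{\mathcal M}}\zeta_L^Z(V_L-V_Z)$. For the second, (6.2) gives $\xi^Z\cdot Tu=\xi^Z\cdot mu$. Hence
$$\zeta^Z\cdot Tu=\int fg^Z+\rho^Z(u-D_ZTu).$$
Apply Lemma 7 and (6.4), and sum the squares over $Z$. ∎

## 7. A consistent form of finite range

By Lemma 5, there is an operator $G'$ of range $Cs$ with $\|G'-G_\lambda\|\le C\varepsilon$. Put
$$Q=I-G'(\mathcal L+\lambda m^*T).$$
By (6.3), $Q$ has norm at most $C\varepsilon$ on $H^1_0$. The reconstruction in Theorem 1 is
$$S=Q^2S_0+\lambda(I+Q)G'm^*.$$
It has range $Cs$, and
$$\|S-\Phi\|\preceq\varepsilon,\qquad\|TS-m\Phi\|\preceq\varepsilon.\tag{7.1}$$

For $v\in H^1_0$ we have $\lambda G'm^*Tv=(I-Q)v-G'\mathcal Lv$. Consequently
$$STv-v=Q^2(S_0Tv-v)-(I+Q)G'\mathcal Lv.\tag{7.2}$$
Put
$$e_f=STu-u,\qquad\mathcal E(f)=\|f\|+s^{-1}\mathcal A(u).$$
Lemma 8 and (7.2) give
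$$\|e_f\|_1\le C\mathcal E(f).\tag{7.3}$$

Now take $v=J\mathbf 1$ in (7.2). Both $\mathcal Lv$ and $Tv-\mathbf 1$ are supported within distance $Cs$ of the boundary, and $S_0Tv-v=S_0(Tv-\mathbf 1)$. Therefore
$$S\mathbf 1=1\quad\text{and}\quad TS\mathbf 1=\mathbf 1\qquad\text{where }\delta>Cs.\tag{7.4}$$

Define
$$E_1(V,W)=a(SV,SW)+\lambda(V-TSV)\cdot(W-TSW).$$

**Lemma 10.** There is an integer $k\ge3$, independent of $s$, such that the conductances $\tau^1$ of $E_1$ vanish on edges longer than $ks$. On every edge, $|\tau^1_{KL}-\tau^\lambda_{KL}|\preceq\varepsilon$.

*Proof.* For edges between cells, the two claims follow from the ranges of $S$ and $T$ and from (7.1).

For a boundary edge, $\tau^1_{K\partial}=E_1(e_K,\mathbf 1)$. By (7.4), this vanishes when $\delta(x_K)>ks$ and $k$ is large. Also,
$$\tau^1_{K\partial}-\tau^\lambda_{K\partial}=\sum_{L\in\mathcal M}(E_1-E^\lambda)(e_K,e_L).$$
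At most $C(ks)^d$ terms have $\mathsf d_{KL}\le ks$, and each has modulus $\preceq\varepsilon$. By (4.2), the remaining terms sum to at most $C\varepsilon$ if $k$ is large enough. ∎

## 8. Removing the negative conductances

Some long edges of $E_1$ may have small negative conductances. The next lemma trades a negative conductance for negative conductances on shorter edges. The correction is built from the vectors $\zeta^Z$, so by (6.6) it preserves consistency.

**Lemma 11.** For every edge $e$ of length $l>2s$, there are centres $Z,Z'$ with $\mathsf d_{ZZ'}\le l$ such that the form
$$N_e(V,W)=-(\zeta^Z\cdot V)(\zeta^{Z'}\cdot W)-(\zeta^{Z'}\cdot V)(\zeta^Z\cdot W)$$
has the following properties.

1. Its conductance on $e$ is at least $\omega^2$.
2. Its conductances are nonnegative on all edges longer than $l-s/10$.
3. Its conductances have modulus at most $8$ and vanish on edges longer than $l+3s$. It involves only cells within distance $l+3s$ of each cell of $e$.

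*Proof.* Write $e=\{L,L'\}$ with $L$ a cell. Take a path of length at most $l+1$ from $x_L$ to $x_{L'}$. If $L'=\partial$, take the segment to a nearest boundary point. Mark the two points at arclength $0.9s$ from the ends. Choose centres $Z$ and $Z'$ within distance $s/20$ of these points. Then
$$\mathsf d_{ZL}\le s,\qquad\mathsf d_{Z'L'}\le s,\qquad\mathsf d_{ZZ'}\le l+1-1.7s\le l-1.6s.$$
In particular $\mathsf d_{ZL'}<l$ and $\mathsf d_{Z'L}<l$, so $Z\ne L$ and $Z'\ne L'$.

The conductance of $N_e$ on an edge $\{K,K'\}$ is
$$\zeta^Z_K\zeta^{Z'}_{K'}+\zeta^Z_{K'}\zeta_K^{Z'}.$$
By (6.5), the product $\zeta^Z_K\zeta^{Z'}_{K'}$ can be negative in only two cases:

- $K=Z$ and $\mathsf d_{Z'K'}\le3s/2$;
- $K'=Z'$ and $\mathsf d_{ZK}\le3s/2$.

In both cases the edge has length at most $\mathsf d_{ZZ'}+3s/2\le l-s/10$. The same applies to the other product. This proves (2). On $e$ itself both products are therefore nonnegative, and $\zeta_L^Z\zeta_{L'}^{Z'}\ge\omega^2$. This proves (1). Property (3) follows from Lemma 9. ∎

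**Proposition 12.** There is a symmetric matrix $\mathsf t$, indexed by the centres, of range $ks$ and norm $\preceq\varepsilon$, with the following property. Put
$$N(V,W)=\Xi V\cdot\mathsf t\,\Xi W,\qquad E=E_1+N.$$
The conductances $\tau_{KL}$ of $E$ are nonnegative and vanish on edges longer than $(k+3)s$. Moreover,
$$c[V]^2\le E(V,V)\le C[V]^2.\tag{8.1}$$

*Proof.* Put $l_i=ks-is/10$ for $0\le i\le10(k-2)$. We modify $E_1$ in stages. After stage $i$, the conductances will be nonnegative on edges longer than $l_i$, and will satisfy
$$|\tau_{KL}-\tau^\lambda_{KL}|\preceq\varepsilon\quad\text{on every edge.}\tag{8.2}$$
Lemma 10 gives this for $i=0$.

To pass from stage $i$ to stage $i+1$, consider all edges $e$ with length in $(l_{i+1},l_i]$ and $\tau_e<0$. For each of them, add $\omega^{-2}|\tau_e|N_e$ to the form. By Lemma 11, all edges longer than $l_{i+1}$ then have nonnegative conductance.

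Since $\tau^\lambda_e\ge0$, (8.2) gives $\omega^{-2}|\tau_e|\preceq\varepsilon$. Each edge and each centre is involved in at most $Cs^{2d}$ of these corrections. So (8.2) still holds, and the contribution of this stage to $\mathsf t$ has norm $\preceq\varepsilon$. The number of stages does not depend on $s$, so the accumulated factor is still $e^{o(s)}$.

After the last stage, only edges of length at most $2s$ could have negative conductance. On those edges, (4.3) and (8.2) give $\tau_{KL}\ge\tau^\lambda_{KL}/2>0$ for large $s$.

In particular $\tau_{KL}\ge c$ when $\mathsf d_{KL}\le3M$. By (2.2), this gives the lower bound in (8.1). By (4.2), (8.2) and the bound on the range, $\tau_{KL}\le Ce^{-c\,\mathsf d_{KL}}$ on every edge. Summing (2.2) over dyadic lengths gives the upper bound. ∎

## 9. Proof of (a)–(d) on regular grids

**Choice of $s$.** Take the spaces $X_Z$ of Lemma 3. The bounds on their dimensions do not depend on $s$. So (6.1) and $s\ge s_0$ hold with $s$ a constant depending on $\sigma$ when $\sigma>0$, and with $s=C(\log\log\Delta)^{1/d}$ when $\sigma=0$. For small $h$ we also have $s\le\Delta$, and $\ell\ge8s$ if $\sigma>0$. From here on, constants may depend on $\sigma$.

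We use the conductances of Proposition 12 in (1.1), and put $\psi_K=Se_K$. This gives (a) and (b). The scheme reads $E(U,V)=\int fV$ for all $V$. By Lemma 3, in both cases
$$\mathcal E(f)\le C(\|f\|+\ell\operatorname{osc}_\ell f)\le C\ell\|f\|,\qquad\ell^2\le\Delta.\tag{9.1}$$

**Stability.** By (6.6) and (8.1), $E_1(V,V)=E(V,V)-N(V,V)\le C[V]^2$. Together with (6.3), this gives
$$\|\nabla SV\|+|V-TSV|+\|SV-V\|\le C[V].\tag{9.2}$$
Poincaré's inequality for $SV$ then gives $\|V\|\le C\Delta[V]$. Hence $[U]\le C\Delta\|f\|$.

**Consistency.** Put $r_f(V)=E(Tu,V)-\int f\,SV$. Since $\int f\,SV=a(u,SV)$ and $Tu-TSTu=-Te_f$,
$$r_f(V)=a(e_f,SV)-\lambda\,Te_f\cdot(V-TSV)+N(Tu,V).\tag{9.3}$$
By (7.3), (9.2), (6.6) and $\|\mathsf t\|\preceq\varepsilon$,
$$|r_f(V)|\le C\mathcal E(f)[V].\tag{9.4}$$

**The gradient.** We have
$$E(U-Tu,V)=\int f(V-SV)-r_f(V).$$
Take $V=U-Tu$, and then write $SU-u=S(U-Tu)+e_f$. This gives
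$$[U-Tu]+\|\nabla(SU-u)\|\le C\mathcal E(f).\tag{9.5}$$
The same bound holds for $\tilde U$, for which the term $\int f(V-SV)$ is absent.

**The $L^2$ norm.** Let $g\in L^2$, let $z\in H^1_0$ solve $\mathcal Lz=g$, and put $e_g=STz-z$. Formula (9.3) for the source $g$, with $V=Tu$, gives
$$r_g(Tu)=a(e_g,e_f)+\int fe_g+\lambda\,Te_g\cdot Te_f+N(Tz,Tu).$$
Each term has modulus at most $C\mathcal E(f)\mathcal E(g)$. Applying (9.4) and (9.5) to $r_g(U-Tu)$, we get
$$|r_g(U)|\le C\mathcal E(f)\mathcal E(g)\le C\ell^2\|f\|\|g\|.$$
Since $\int gu=\int fz$ and $E(Tz,U)=\int f\,Tz$,
$$\int g(SU-u)=\int f(Tz-z)-r_g(U).\tag{9.6}$$
By (6.3), $\|Tz-z\|\le C\Delta\|g\|$. By (9.2), $\|SU-U\|\le C\Delta\|f\|$. Therefore
$$\|U-u\|\le C\Delta\|f\|.\tag{9.7}$$
For $\tilde U$, the first term on the right of (9.6) becomes $\int fe_g$. So
$$\|S\tilde U-u\|\le C\ell^2\|f\|.\tag{9.8}$$

**Return to the original scale.** The rescaled source is $h^2f(h\,\cdot)$. Undoing the scaling multiplies the conductances by $h^{d-2}$. It multiplies the bound for the gradient in (9.5) by $h$, and the bounds (9.7) and (9.8) by $h^2$.

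We have $h^2\Delta\le Ch$ and $h\ell\le Ch^{1/(1+\sigma)}$. In the original variables, the oscillation is taken over cubes of side $h\ell$. By Sobolev extension and the fractional Poincaré inequality (the usual one if $\sigma=1$), it is at most $C(h\ell)^\sigma\|f\|_{H^\sigma}$. Finally, $\ell(h\ell)^\sigma=(h\Delta)^\sigma\le C$. With (9.1), this proves (c) and (d).

## 10. Arbitrary grids, and the flux

### Reduction to a regular grid

Let $\mathcal M$ be any grid of size $h$. Choose a maximal $4h$-separated set $\{y_i\}$ in $\{x\in\Omega:\delta(x)\ge h\}$. By (G3), every point of $\Omega$ is within $(M+4)h$ of this set.

Assign each cell to a nearest $y_i$, and merge the cells assigned to the same point. Every cell that meets $B(y_i,h)$ is assigned to $y_i$. So the merged cells form a regular grid of size $2(M+5)h$, with $\theta$ depending only on $M$. Rescale so that this size is $1$. The norms $[\cdot]$ of the two grid sizes are equivalent, by the translation inequality preceding (2.2).

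Let $\hat\tau,\hat E,\hat S$ be the objects constructed above on the merged grid. Let $\hat K$ be the merged cell containing $K$, and let $\Pi$ denote averaging over merged cells. Put $w_K=|K|/|\hat K|$, $w_\partial=1$ and $\hat\partial=\partial$. Define $S=\hat S\Pi$ and
$$\tau_{KL}=w_Kw_L\hat\tau_{\hat K\hat L}\quad\text{if }\hat K\ne\hat L,\qquad\tau_{KL}=0\quad\text{otherwise}.$$
Then (a) holds. Expanding the squares gives
$$E(V,W)=\hat E(\Pi V,\Pi W)+\int_\Omega\varpi\,(V-\Pi V)(W-\Pi W),\tag{10.1}$$
where $\varpi=\hat E(e_{\hat K},e_{\hat K})/|\hat K|\simeq1$ on $\hat K$.

We have $\|V-\Pi V\|\le C[V]$, and $[W]\le C\|W\|$ for every $W$. Hence $[V]^2\simeq[\Pi V]^2+\|V-\Pi V\|^2$, and (b) follows from (10.1).

By (10.1), $\Pi U$ solves the scheme on the merged grid, and $\|U-\Pi U\|\le C\|f\|$. In the original variables the latter bound is $Ch^2\|f\|$. Likewise, $\tilde U=\Pi\tilde U$ is the corresponding solution on the merged grid. So (c) and (d) follow from Section 9.

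### Proof of (e)

Here $\sigma>0$, so $s$ is a constant. The operators $T$ and $\Xi$ are those of the merged grid. For $v\in H^1_0$, let $v_{\mathcal M}$ be the vector of its means over the original cells. By (10.1) and the definition of $\hat E$,
$$E(V,v_{\mathcal M})-a(SV,v)=\sum_{i=1}^4\langle A_iV,Y_iv\rangle,$$
where
$$\begin{aligned}
A_1&=\mathcal L\hat S\Pi,& Y_1&=\hat S\Pi-I,\\
A_2&=\lambda(I-T\hat S)\Pi,& Y_2&=(I-T\hat S)\Pi,\\
A_3&=\mathsf t\,\Xi\Pi,& Y_3&=\Xi\Pi,\\
A_4&=\varpi(I-\Pi),& Y_4&=I-\Pi .
\end{aligned}$$
The first pairing is between $H^{-1}$ and $H^1_0$, the next two are Euclidean, and the last is in $L^2$. All these operators have bounded norm and bounded range.

In the corresponding norms, $\|A_iU\|\le C\mathcal E(f)$ for each $i$:

- For $i=1$, use $A_1U=f+\mathcal L(SU-u)$ and (9.5).
- For $i=2,3$, write $\Pi U=(\Pi U-Tu)+Tu$, and use (9.5), (9.2), (7.3) and (6.6).
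- For $i=4$, use $\|U-\Pi U\|\le C\|f\|$.

Let $(\chi_j)$ be the partition of unity of Lemma 5, and fix a sufficiently large constant $r$. Suppose $v$ is constant on $\overline B(j,3r/2)\subset\Omega$. Then $\chi_jY_iv=0$, by (7.4) and (6.5). So (2.3) gives, for all $j$ and all $v\in H^1_0$,
$$\|\chi_jY_iv\|\le C\|\nabla v\|_{B(j,2r)}.$$
By the Riesz theorem, there is a field $p_{ij}(V)\in L^2(\Omega\cap B(j,2r))^d$ such that
$$\langle A_iV,\chi_jY_iv\rangle=\int p_{ij}(V)\cdot\nabla v\qquad\text{for all }v\in H^1_0.$$
We take the field of least norm. It is linear in $V$, and it is bounded by $C$ times the norm of the restriction of $A_iV$ to $B(j,\sqrt d)$. Hence $p=\sum_{i,j}p_{ij}$ has bounded range. By bounded overlap and (4.1), $\|p(U)\|\le C\mathcal E(f)$.

Put $q(V)=-\Lambda\nabla SV-p(V)$. Then $-\int q(V)\cdot\nabla v=E(V,v_{\mathcal M})$ for all $v\in H^1_0$, which is the divergence identity in (e). By (9.5),
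$$\|q(U)+\Lambda\nabla u\|\le C\mathcal E(f).$$
Rescaling as in Section 9 proves (e) and completes the proof of Theorem 1. ∎
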